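\documentclass{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}

\begin{document}

\title[Gurtin-MacCamy waves without monotonicity]{Traveling waves in the Gurtin-MacCamy population model without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves of a diffusive age-structured population model with an Allee effect and a birth function $f$ that need not be monotone. We show that the profile equation is the Euler-Lagrange equation of an exponentially weighted energy. From this we deduce that, for arbitrary fertility and mortality rates, an invasion wave exists if and only if $\int_0^s(f(r)-r)\dd r>0$ for some $s$, and we obtain a variational formula for the largest speed. For bistable $f$ we construct a front joining the two outer equilibria in four situations, one of which places no further restriction on $f$. An example shows that such a front does not exist in general, even when both equilibria are stable.
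\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A population subject to a strong Allee effect declines when it is rare, so its ability to invade cannot be read from the linearization at the extinction state. For the bistable reaction-diffusion equation the classical answer is a traveling front, whose direction is given by the sign of the integral of the reaction term \cite{FM}. When individuals are distinguished by age, births respond to density with a delay. If crowding also reduces the number of offspring, this delayed feedback destroys the comparison principle and can produce oscillations.

We investigate this situation in the diffusive version of the model of Gurtin and MacCamy \cite{GM},
\begin{equation}\label{model}
\begin{dcases}
(\partial_t+\partial_a-\partial_{xx})u(t,a,x)=-\mu(a)u(t,a,x), & t\in\R,\ a>0,\ x\in\R,\\
u(t,0,x)=f\left(\int_0^{+\infty}\beta(a)u(t,a,x)\dd a\right), & t\in\R,\ x\in\R.
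\end{dcases}
\end{equation}
The unknown $u$ is a density in age $a$ and position $x$, the mortality is $\mu$, the fertility is $\beta$, and $f$ is the birth function. A typical choice is $f(s)=s^2e^{r(1-s)}$, which is bistable for $r>1$ and is not monotone on $[0,1]$ for $r>2$.

The closest earlier work is due to Griette, Herrera and Kang \cite{GHK}. They assume that $f\in C^1([0,1])$ is strictly increasing, with fixed points $0<\theta<1$ such that $0<f'(0),f'(1)<1<f'(\theta)$. Using the theory of monotone semiflows of Fang and Zhao \cite{FZ}, they obtain a decreasing front, and they show that its speed is positive if $\int_0^1(f(s)-s)\dd s>0$. For the same model, Ducrot and Magal \cite{DM} found periodic wave trains by a bifurcation argument. Non-monotone bistable waves have been studied for a different equation, $u_t=u_{xx}-u+f(u(t-\tau,x))$. Assuming that the above integral is positive and that $f>\theta$ on $(\theta,\max_{[0,1]}f]$, Alfaro, Ducrot and Giletti \cite{ADG} construct a wave that stays above $\theta$ behind the front, and they give conditions for it to converge or to oscillate. Trofimchuk and Volpert \cite{TV} treat unimodal nonlinearities by continuation. These two papers work with a differential equation with one delay, whereas the profile equation of \eqref{model} couples each point to the whole line. We know of no existence result for fronts of \eqref{model} with a non-monotone bistable $f$.

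Our starting point is that the convolution operator in the profile equation is a positive function of $\partial_{xx}+c\partial_x$. It is therefore self-adjoint and positive in $L^2(e^{cx}\mathrm dx)$, whatever the age structure, and waves are critical points of an energy, whatever the shape of $f$. For local equations, such weighted energies go back to Fife and McLeod \cite{FM}. They were used to construct waves by Heinze \cite{Heinze} and by Lucia, Muratov and Novaga \cite{LMN}, whose way of selecting the speed we follow. Our energy is nonlocal and may be of infinite order, so the usual truncation arguments are unavailable. Most of the work goes into describing the minimizers behind the front.

\subsection{Assumptions and main results}

We write
\[
\Pi(a)=e^{-\int_0^a\mu(l)\dd l},\qquad k(a)=\beta(a)\Pi(a),\qquad H(\lambda)=\int_0^{+\infty}k(a)e^{\lambda a}\dd a .
\]

\begin{assumption}\label{as1}\hfill
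\begin{enumerate}[label=(\roman*)]
\item $\beta$ and $\mu$ are nonnegative, measurable and bounded, $\operatorname{ess\,inf}\mu>0$, and $\int_0^{+\infty}k(a)\dd a=1$.
\item $f\colon[0,M]\to[0,M]$ is Lipschitz continuous with constant $L$, and $f(s)\le s$ for all small $s\ge0$.
\end{enumerate}
\end{assumption}

\begin{definition}
A \emph{traveling wave} of \eqref{model} is a pair $(c,U)$, with $c\in\R$ and $U\in C(\R,L^1(0,+\infty))$, such that $U(a,x-ct)$ solves \eqref{model} in the mild sense \eqref{formulaU}--\eqref{profile}. It is an \emph{invasion wave} if $c>0$, $U\not\equiv0$ and $U(a,+\infty)=0$. It is a \emph{wavefront} if $U(a,-\infty)=\Pi(a)$ and $U(a,+\infty)=0$. No monotonicity of $U$ is required.
\end{definition}

The first theorem decides when an invasion wave exists. It does not require $f$ to be monotone, unimodal or bistable.

\begin{theorem}\label{teo1}
Let Assumption \ref{as1} hold. Then \eqref{model} has an invasion wave if and only if
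\begin{equation}\label{invasion}
\int_0^s(f(r)-r)\dd r>0\quad\text{for some }s\in(0,M].
\end{equation}
In that case the speeds of the invasion waves have a maximum $c^*$, given by \eqref{cstar}. If moreover $f$ is positive on $(0,M]$ and nondecreasing near $0$, then for every invasion wave with speed $c^*$ there is $\eta>0$ such that
\[
\liminf_{x\to-\infty}U(a,x)\ge\eta\,\Pi(a)\qquad\text{for all }a>0 .
\]
\end{theorem}

The other results concern the bistable case.

\begin{assumption}\label{as2}
$M\ge1$, and there is $\theta\in(0,1)$ such that $f(s)<s$ on $(0,\theta)\cup(1,M]$ and $f(s)>s$ on $(\theta,1)$.
\end{assumption}

We put $I=\int_0^1(f(s)-s)\dd s$ and $\operatorname{sgn}0=0$. We say that $f$ has no $2$-cycle if $f(f(s))=s$ implies $f(s)=s$.

\begin{theorem}\label{teo2}
Let Assumptions \ref{as1} and \ref{as2} hold. Then \eqref{model} has a wavefront with $\operatorname{sgn}c=\operatorname{sgn}I$ in each of the following cases:
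\begin{enumerate}[label=(\alph*)]
\item $k$ is nonincreasing;
\item $k$ is log-concave and $f$ has no $2$-cycle;
\item $|I|<\eps_0$, where $\eps_0>0$ is given by \eqref{eps0} and depends only on $k$, $L$ and $\theta$;
\item $f$ is nondecreasing on $[0,1]$.
\end{enumerate}
\end{theorem}

Case (a) covers constant fertility with any mortality and any bistable $f$. In case (b), $k$ may vanish outside an interval; uniform, truncated normal and bounded gamma densities are allowed. There is no $2$-cycle when $M=1$, however much $f$ oscillates, because all orbits of $f$ are then monotone. Case (d) gives the existence statement of \cite{GHK} without differentiability, strict monotonicity or conditions on the slopes at the fixed points.

\begin{theorem}\label{teo3}
Let Assumptions \ref{as1} and \ref{as2} hold.
\begin{enumerate}[label=(\roman*)]
\item If $|f(s)-1|\le|s-1|$ near $1$, then every wavefront satisfies $\operatorname{sgn}c=\operatorname{sgn}I$.
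\item If $M=1$ and $f$ is nondecreasing, with Lipschitz constant at most $1$ near $0$ and near $1$, then the speed of a wavefront is unique. Its profile is unique up to translation and strictly decreasing in $x$ for $a>0$. When $I>0$, the speed is $c^*$.
\end{enumerate}
\end{theorem}

In particular, the front of \cite{GHK} is unique. One would like Theorem \ref{teo2} to hold with none of the conditions (a)--(d). This is false.

\begin{theorem}\label{teo4}
There are $\beta$, $\mu$ and $f\in C^\infty([0,\frac32])$ satisfying Assumptions \ref{as1} and \ref{as2}, with $k$ log-concave, $I>0$, $f'(0)=f'(1)=\frac12$ and $f'(\theta)>1$, for which \eqref{model} has no wavefront of any speed.
\end{theorem}

\begin{remark}
Thus the conclusion of Theorem \ref{teo1} cannot be strengthened to $U(a,-\infty)=\Pi(a)$ for bistable $f$, and the condition on $2$-cycles cannot be dropped from (b). We have not been able to decide whether log-concavity can be dropped from (b). The stability of the waves is not studied here.
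\end{remark}

Section \ref{sec:prelim} introduces the profile equation and its energy. In Section \ref{sec:min} we obtain waves as minimizers, and in Section \ref{sec:wake} we study them behind the front. The four theorems are proved in Section \ref{sec:proofs}.

\section{Reduction to a variational formulation}\label{sec:prelim}

Let $K(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. As in \cite[Section 2]{GHK}, solving \eqref{model} along characteristics expresses a traveling wave through $\phi(x)=\int_0^{+\infty}\beta(a)U(a,x)\dd a$:
\begin{gather}
U(a,x)=\Pi(a)\int_\R K(a,x+ca-y)f(\phi(y))\dd y,\label{formulaU}\\
\phi=G_c*f(\phi),\qquad G_c(z)=\int_0^{+\infty}k(a)K(a,z+ca)\dd a.\label{profile}
\end{gather}
Conversely, every solution of \eqref{profile} gives a wave by \eqref{formulaU}. If $f(\ell)=\ell$, dominated convergence shows that $U(a,\pm\infty)=\ell\,\Pi(a)$ for all $a$ exactly when $\phi(\pm\infty)=\ell$.

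We extend $f$ by $0$ on $(-\infty,0)$ and by $f(M)$ on $(M,+\infty)$. Solutions of \eqref{profile} still take their values in $[0,M]$. In Sections \ref{sec:prelim}--\ref{sec:wake} we allow $f$ to be \emph{any bounded $L$-Lipschitz function on $\R$ with $f(0)=0$}, and we set
\[
F(s)=\int_0^sf(r)\dd r,\qquad W(s)=\frac{s^2}2-F(s),\qquad \Gamma=\sup_{s\ne0}\frac{2F(s)}{s^2}\le L .
\]
Note that $W$ is bounded below and that
\begin{equation}\label{taylor}
|F(s+t)-F(s)-f(s)t|\le Lt^2/2 .
\end{equation}
We call such an $f$ \emph{bistable} if $f(s)-s$ is positive on $(-\infty,0)\cup(\theta,1)$ and negative on $(0,\theta)\cup(1,+\infty)$. Then $W\ge0$ on $(-\infty,\theta]$, $W(\theta)>0$, $W(1)=-I$ and $\inf W=\min\{0,-I\}$. Since $G_{-c}(z)=G_c(-z)$, the reflection
\begin{equation}\label{reflect}
\phi(x)\mapsto1-\phi(-x),\qquad f(s)\mapsto1-f(1-s),\qquad c\mapsto-c
\end{equation}
preserves \eqref{profile}, bistability, and the pair of conditions $\phi(-\infty)=1$, $\phi(+\infty)=0$. It changes $(\theta,I)$ into $(1-\theta,-I)$.

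\subsection{Properties of the kernel}

The kernel $G_c$ is a positive probability density. Since $k$ is bounded and decays exponentially, and $\|\partial_xK(a,\cdot)\|_{L^1}=(\pi a)^{-1/2}$, we have $G_c\in W^{1,1}(\R)$, and $G_c$ and $|G_c'|$ have finite moments of all orders. Hence the solutions of \eqref{profile} are of class $C^1$, with uniform bounds on $\phi$ and $\phi'$. Every sequence of translates of a solution therefore has a subsequence converging locally uniformly to a solution. By looking at a maximum point we also see that, for any positive probability density $J$,
\begin{equation}\label{MP}
w\in C(\R),\quad w(\pm\infty)=0,\quad 0\le w\le J*w\qquad\Longrightarrow\qquad w\equiv0 .
\end{equation}

For $c>0$ we use the rescaled profile $\varphi(x)=\phi(x/c)$. The identity $K(t,z+t)=e^{-z/2-t/4}K(t,z)$ turns \eqref{profile} into
\begin{equation}\label{scaled}
\varphi=T_cf(\varphi),\qquad T_cv=P_c*v,
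\end{equation}
where
\[
P_c(z)=\frac1cG_c\Big(\frac zc\Big)=e^{-z/2}S_c(z),\qquad S_c(z)=\int_0^{+\infty}k(a)e^{-c^2a/4}K(c^2a,z)\dd a .
\]
The function $S_c$ is positive, continuous, even, and strictly decreasing on $[0,+\infty)$. We have
\begin{equation}\label{conj}
e^{x/2}T_cv=S_c*(e^{x/2}v).
\end{equation}
Evenness also gives $\int e^zP_c=\int P_c=1$, that is, $T_ce^{-x}=e^{-x}$.

The next lemma rests on a sign-change argument of the kind used in total positivity \cite{Karlin}.

\begin{lemma}\label{lem:logconcave}
If $k$ is log-concave, then $P_c$ is log-concave for every $c>0$.
\end{lemma}
\begin{proof}
Since $S_c$ is even and decreasing on $[0,+\infty)$, it suffices to prove that $S_c$ is log-concave on this half-line. Write $S_c(z)=\int_0^{+\infty}\kappa(t)K(t,z)\dd t$, where $\kappa(t)=c^{-2}k(t/c^2)e^{-t/4}$ is log-concave. Fix $0\le z_1<z_2<z_3$ and choose $C,\lambda>0$ such that
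\[
Y(z):=S_c(z)-\frac{C}{2\lambda}e^{-\lambda z}=\int_0^{+\infty}g(t)K(t,z)\dd t,\qquad g(t)=\kappa(t)-Ce^{-\lambda^2t},
\]
vanishes at $z_1$ and $z_3$. We must show that $Y(z_2)\ge0$.

The set $\{g>0\}$ is an interval. If it is a null set, then $Y(z_1)=0$ forces $g=0$ a.e., and we are done. Otherwise let $0\le t_1<t_2\le+\infty$ be its endpoints. The function $\omega(t)=e^{-(z_3^2-z_1^2)/4t}$ increases from $0$ to $1$, and
\[
K(t,z_3)=K(t,z_1)\omega(t),\qquad K(t,z_2)=K(t,z_1)\omega(t)^p
\]
for some $p\in(0,1)$. Let $\ell$ be the affine function that agrees with $\omega\mapsto\omega^p$ at $\omega(t_1)$ and $\omega(t_2)$. By concavity, $g\cdot(\omega^p-\ell(\omega))\ge0$. Since $Y(z_1)=Y(z_3)=0$,
\[
Y(z_2)=\int_0^{+\infty}g(t)K(t,z_1)\big[\omega(t)^p-\ell(\omega(t))\big]\dd t\ge0.\qedhere
\]
\end{proof}

\subsection{The weighted energy}

Let $\HH=L^2(\R,e^x\mathrm dx)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. A hat denotes the unitary Fourier transform, and for $\varphi\in\HH$ we write $\widetilde\varphi$ for the transform of $e^{x/2}\varphi$. By \eqref{conj},
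\[
\widetilde{T_cv}=m_c\widetilde v,\qquad m_c(\xi)=H\big(-c^2(\xi^2+\tfrac14)\big).
\]
Thus $T_c$ is self-adjoint on $\HH$. The symbol $m_c$ decreases with $c$, and
\begin{equation}\label{symbol}
0<m_c(\xi)\le H(-c^2/4)<1,\qquad m_c(\xi)\le\frac{\|k\|_\infty}{c^2(\xi^2+\frac14)} .
\end{equation}
Let $X_c$ be the Hilbert space of those $\varphi\in\HH$ for which
\[
\|\varphi\|_c^2=\int_\R\frac{|\widetilde\varphi(\xi)|^2}{m_c(\xi)}\dd\xi<+\infty .
\]
By \eqref{symbol}, $\QQ_c(\varphi):=\|\varphi\|_c^2-\|\varphi\|^2$ is the square of an equivalent norm on $X_c$, and $\varphi\mapsto e^{x/2}\varphi$ is bounded from $X_c$ into $H^1(\R)$. In particular, the elements of $X_c$ are continuous and vanish at $+\infty$. The operator $T_c$ maps $\HH$ into $X_c$, and
\begin{equation}\label{dual}
(T_cv,\psi)_c=\langle v,\psi\rangle\qquad(v\in\HH,\ \psi\in X_c).
\end{equation}
For $\varphi\in X_c$ we define
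\begin{equation}\label{energy}
E_c(\varphi)=\frac12\|\varphi\|_c^2-\int_\R e^xF(\varphi)\dd x=\frac12\QQ_c(\varphi)+\int_\R e^xW(\varphi)\dd x .
\end{equation}
Note that $E_c(\varphi(\cdot-h))=e^hE_c(\varphi)$. By \eqref{taylor}, both integrals are differentiable functionals on $\HH$. By \eqref{dual}, the critical points of $E_c$ solve \eqref{scaled}.

Finally, let $v\in\HH$ and $\varphi=T_cv$. Since $\xi m_c|\widetilde v|^2$ is odd and integrable, $e^{x/2}v$ is orthogonal to $(e^{x/2}\varphi)'$ in $L^2(\R)$. Together with \eqref{dual}, this gives
\begin{equation}\label{poho}
\frac12\|\varphi\|_c^2=-\int_\R e^xv\,\varphi'\dd x .
\end{equation}

\section{Waves as minimizers of the energy}\label{sec:min}

We first show that every invasion wave has zero energy.

\begin{proposition}\label{prop:zero}
Assume that $|f(s)|\le|s|$ near $0$. Let $c>0$ and let $\varphi\not\equiv0$ solve \eqref{scaled} with $\varphi(+\infty)=0$. Then $\varphi\in X_c$, $E_c(\varphi)=0$, and $\inf W<0$.
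\end{proposition}
\begin{proof}
Choose $x_0$ with $|f(\varphi)|\le|\varphi|$ on $[x_0,+\infty)$. Let $C=e^{x_0}\|f\|_\infty$ and $w=(|\varphi|-Ce^{-x})^+$. Then $|f(\varphi)|\le Ce^{-x}+w$ on $\R$, so $w\le P_c*w$, and $w\equiv0$ by \eqref{MP}. As $\varphi$ is also bounded, $\varphi$ and $f(\varphi)$ belong to $\HH$, and hence $\varphi\in X_c$. Now take $v=f(\varphi)$ in \eqref{poho} and integrate by parts. There are no boundary terms, because $e^x|F(\varphi)|\le Le^x\varphi^2/2\to0$ at $\pm\infty$. This gives $E_c(\varphi)=0$. Since $\QQ_c(\varphi)>0$, the function $W(\varphi)$ is negative somewhere.
\end{proof}

This suggests the definition
\begin{equation}\label{cstar}
c^*=\sup\big\{c>0:\ E_c(\varphi)\le0\text{ for some }\varphi\in X_c\setminus\{0\}\big\}.
\end{equation}

\begin{proposition}\label{prop:exist}
Assume that $W\ge0$ on some interval $[-s_0,s_0]$ with $s_0>0$, and that $\inf W<0$. Then $0<c^*<+\infty$ and
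\begin{equation}\label{upper}
\Gamma\,H\big(-(c^*)^2/4\big)\ge1 .
\end{equation}
Moreover, $E_{c^*}\ge0$ on $X_{c^*}$, and $E_{c^*}(\varphi)=0$ for some $\varphi\neq0$. This function solves \eqref{scaled} with $c=c^*$, and $\varphi(+\infty)=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: bounds on $c^*$.} Let $\mathcal B$ be the set of $\varphi\in\HH$ such that $\widetilde\varphi$ has compact support. It is dense in $\HH$ and in each $X_c$. For $\varphi\in\mathcal B$, the map $c\mapsto\QQ_c(\varphi)$ is continuous and tends to $0$ as $c\downarrow0$. The integral $\int e^xW(\varphi)$ is negative for a suitable multiple of $\mathbf 1_{(-\infty,0)}$, hence for some $\varphi\in\mathcal B$. Therefore $c^*>0$. The inequality
\[
2E_c(\varphi)\ge\big(H(-c^2/4)^{-1}-\Gamma\big)\|\varphi\|^2
\]
shows that $c^*<+\infty$ and gives \eqref{upper}.

\emph{Step 2: $E_{c^*}\ge0$.} Otherwise $E_{c^*}(\varphi)<0$ for some $\varphi\in\mathcal B$. Then $E_c(\varphi)<0$ for some $c>c^*$, contradicting \eqref{cstar}.

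\emph{Step 3: existence of a minimizer.} Take $c_n\uparrow c^*$ and $\varphi_n\ne0$ with $E_{c_n}(\varphi_n)\le0$. Since $W(\varphi_n)$ is negative somewhere, we may translate $\varphi_n$ so that $|\varphi_n(0)|=s_0$ and $|\varphi_n|\le s_0$ on $[0,+\infty)$. Then
\begin{equation}\label{fatou}
e^xW(\varphi_n)\ge(\inf W)\,e^x\mathbf 1_{(-\infty,0)},
\end{equation}
so $\QQ_{c_n}(\varphi_n)\le2|\inf W|$. For each $c<c^*$ we have $\QQ_c\le\QQ_{c_n}$ when $n$ is large. Hence a subsequence converges locally uniformly, and weakly in every $X_c$ with $c<c^*$, to some $\varphi$ with $|\varphi(0)|=s_0$. By weak lower semicontinuity, \eqref{fatou} and Fatou's lemma,
\[
E_c(\varphi)\le\liminf_nE_c(\varphi_n)\le0\qquad(c<c^*).
\]
Letting $c\uparrow c^*$, monotone convergence gives $\varphi\in X_{c^*}$ and $E_{c^*}(\varphi)\le0$. By Step 2, $\varphi$ minimizes $E_{c^*}$.
\end{proof}

When $k$ is log-concave, a modified energy produces a wave that stays above $\theta$ behind the front. This is the analogue for \eqref{model} of the existence theorem in \cite{ADG}.

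\begin{proposition}\label{prop:cross}
Assume that $k$ is log-concave, that $f$ is bistable with $I>0$, and that
\begin{equation}\label{sides}
(f(s)-\theta)(s-\theta)\ge0\qquad\text{for all }s\in\R .
\end{equation}
Then, for some $c>0$, equation \eqref{scaled} has a solution with $\varphi(+\infty)=0$ and $\liminf_{x\to-\infty}\varphi(x)>\theta$.
\end{proposition}
\begin{proof}
\emph{Step 1: the modified energy.} Put $f_+=\max\{f,\theta\}$, $f_-=\min\{f,\theta\}$,
\[
F_\pm(s)=F(\theta)+\int_\theta^sf_\pm(r)\dd r,\qquad W_\pm(s)=\frac{s^2}2-F_\pm(s).
\]
By \eqref{sides}, $W_\pm(s)$ equals $W(s)$ if $\pm(s-\theta)\ge0$, and equals $W(\theta)+(s-\theta)^2/2\ge W(s)$ otherwise. In particular $W_-\ge0$. Define
\[
E^\sharp_c(\varphi)=\frac12\QQ_c(\varphi)+\int_{-\infty}^0e^xW_+(\varphi)\dd x+\int_0^{+\infty}e^xW_-(\varphi)\dd x\ \ge\ E_c(\varphi),
\]
and define $c^\sharp\le c^*$ by \eqref{cstar} with $E_c^\sharp$ in place of $E_c$. For $\varphi=\mathbf 1_{(-\infty,0)}$ the two integrals add up to $-I<0$. So Steps 1 and 2 of the previous proof give $c^\sharp>0$ and $E^\sharp_{c^\sharp}\ge0$. Step 3 applies without translating $\varphi_n$, since the lower bound \eqref{fatou} holds automatically for the new integrand. We obtain a minimizer $\varphi$ with $E^\sharp_{c^\sharp}(\varphi)=0$.

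From now on $c=c^\sharp$. The Euler-Lagrange equation is $\varphi=T_cv$, where $v=f_+(\varphi)$ on $(-\infty,0)$ and $v=f_-(\varphi)$ on $(0,+\infty)$. In particular $\varphi$ is bounded.

\emph{Step 2: $\varphi$ solves \eqref{scaled}.} Integrating \eqref{poho} by parts on each half-line, we find
\[
0=E_c^\sharp(\varphi)=F_-(\varphi(0))-F_+(\varphi(0))=-\int_\theta^{\varphi(0)}|f(r)-\theta|\dd r .
\]
Since $|f(r)-\theta|\ge|r-\theta|$ near $\theta$, this forces $\varphi(0)=\theta$. Fix $x<0$. By Lemma \ref{lem:logconcave}, $\rho(y)=P_c(x-y)/P_c(-y)$ is nonincreasing. Also $v\ge\theta$ on $(-\infty,0)$ and $v\le\theta$ on $(0,+\infty)$. Using $\varphi(0)=\theta$, we get
\[
\varphi(x)-\theta=\int_\R(\rho(y)-\rho(0))\,P_c(-y)\,(v(y)-\theta)\dd y\ge0 .
\]
In the same way $\varphi\le\theta$ on $(0,+\infty)$. Hence $v=f(\varphi)$ and $E_c(\varphi)=E_c^\sharp(\varphi)=0$.

\emph{Step 3: passing to the limit behind the front.} Suppose that $\varphi(x_n)\to\theta$ for some $x_n\to-\infty$. Any limit $\varphi_\infty$ of $\varphi(\cdot+x_n)$ is a solution with $\varphi_\infty\ge\theta=\varphi_\infty(0)$. By \eqref{sides}, $f(\varphi_\infty)\equiv\theta$, so $\varphi_\infty\equiv\theta$. For $\psi\in X_c$, expand the inequality
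\[
e^{-x_n}\big[E_c^\sharp(\varphi+\psi(\cdot-x_n))-E_c^\sharp(\varphi)\big]\ge0 .
\]
The terms linear in $\psi$ cancel, and the Taylor remainders of $F_\pm$ are bounded by $L\psi^2/2$. After the change of variable $x\mapsto x+x_n$, dominated convergence yields
\begin{equation}\label{thetamin}
\frac12\|\psi\|_c^2\ge\int_\R e^x\Theta(\psi)\dd x\quad\text{for all }\psi\in X_c,
\end{equation}
where $\Theta(t)=\int_0^t(f_+(\theta+r)-\theta)\dd r$. This function is nondecreasing, and $\Theta(t)=t^2/2-W(\theta+t)+W(\theta)$ for $t\ge0$.

\emph{Step 4: a function violating \eqref{thetamin}.} Let $\zeta=(1-\theta)\varphi$, and let $\psi$ be the projection of $\zeta$ onto the closure in $X_c$ of the convex cone $\{T_cw:\ w\in\HH,\ w\ge0\}$. Then $\psi\ge0$ and $(\psi-\zeta,\psi)_c=0$. Moreover, $\langle\psi-\zeta,w\rangle=(\psi-\zeta,T_cw)_c\ge0$ for all $w\ge0$. Thus $\psi\ge\zeta^+$, and
\[
\|\psi\|_c^2=\|\zeta\|_c^2-\|\psi-\zeta\|_c^2\le\|\zeta\|_c^2-\|\zeta^-\|^2 .
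\]
Inserting these two inequalities into \eqref{thetamin}, we obtain
\[
0\le\frac12\QQ_c(\zeta)+\int_\R e^x\big[W(\theta+\zeta^+)-W(\theta)\big]\dd x .
\]
We claim that $W(\theta+(1-\theta)s^+)-W(\theta)\le W(s)$ for every $s$. For $s\le\theta$, the left side is nonpositive and the right side is nonnegative. For $s>\theta$, the point $\theta+(1-\theta)s$ lies between $s$ and $1$, so $W$ is at most $W(s)$ there, and $W(\theta)>0$. Consequently
\[
0\le\frac{(1-\theta)^2}2\QQ_c(\varphi)+\int_\R e^xW(\varphi)\dd x<E_c(\varphi)=0,
\]
a contradiction.
\end{proof}

In the balanced case no weight is needed.

\begin{proposition}\label{prop:balanced}
If $f$ is bistable and $I=0$, then \eqref{profile} with $c=0$ has a solution with $\phi(-\infty)=1$ and $\phi(+\infty)=0$.
\end{proposition}
\begin{proof}
Here $W\ge0$ vanishes only at $0$ and $1$, and $W(\pm\infty)=+\infty$. The function $n(\xi)=(H(-\xi^2)^{-1}-1)/\xi^2$ is continuous and positive, with $n(0)=H'(0)$ and $\liminf_{|\xi|\to\infty}n\ge1/\|k\|_\infty$. Hence $\inf n>0$. We minimize
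\[
E_0(\phi)=\frac12\int_\R n|\widehat{\phi'}|^2\dd\xi+\int_\R W(\phi)\dd x
\]
over the functions with $\phi'\in L^2$, $\phi(-\infty)=1$ and $\phi(+\infty)=0$. Since $n(\xi)H(-\xi^2)^2$ is bounded, $E_0(G_0*\phi_0)$ is finite when $\phi_0$ is admissible and $\phi_0'\in C_c^\infty$.

A minimizing sequence $(\phi_j)$ is uniformly H\"older continuous. So every unit interval centered at a point of $Z_j=\{\phi_j=\theta\}$ contributes at least a fixed positive amount to $\int W(\phi_j)$. Along a subsequence, $Z_j$ is therefore covered by a fixed number of intervals of fixed length whose mutual distances tend to infinity. We may also assume that the signs of $\phi_j-\theta$ on the successive complementary components do not depend on $j$. The first sign is $+$ and the last is $-$, so one of the intervals has $+$ on its left and $-$ on its right. Translate it to the origin.

A subsequence now converges locally uniformly, with derivatives converging weakly in $L^2$, to a function $\phi$ such that $\phi\ge\theta$ near $-\infty$, $\phi\le\theta$ near $+\infty$, and $E_0(\phi)\le\inf E_0$. As $\phi$ is uniformly continuous and $W(\phi)\in L^1$, the distance from $\phi(x)$ to $\{0,1\}$ tends to $0$ at $\pm\infty$. Thus $\phi$ is admissible and is a minimizer.

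Let $\zeta\in C_c^\infty(\R)$ and $\psi=G_0*\zeta$. The function $\omega(x)=\int_x^{+\infty}(\zeta-\psi)$ decays rapidly at $\pm\infty$ and satisfies $\widehat\omega=n\widehat{\psi'}$. Varying $\phi$ in the direction $\psi$ gives
\[
0=\int_\R\phi'\omega+\int_\R(\phi-f(\phi))\psi=\int_\R\phi\,\zeta-\int_\R f(\phi)\psi=\int_\R\big(\phi-G_0*f(\phi)\big)\zeta.\qedhere
\]
\end{proof}

\section{Asymptotic behavior behind the front}\label{sec:wake}

\subsection{Exchanging births between two minimizers}

In this subsection $f$ is as in Proposition \ref{prop:exist}, $c=c^*$, and we drop the index $c$ from $E$, $T$ and $S$. The maximum of two elements of $X_c$ need not belong to $X_c$, so we cut the birth terms $f(\varphi)$ instead of the profiles.

\begin{lemma}\label{lem:exchange}
Let $E(\varphi_1)=E(\varphi_2)=0$ and $v_i=f(\varphi_i)$. Let $w_1,w_2\in\HH$ satisfy $v_1-w_1=v_2-w_2$, and put $\psi_i=Tw_i$. Then
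\[
\Delta:=\int_0^{\psi_1}\big[f(\varphi_2+t)-f(\varphi_1-t)\big]\dd t=\int_0^{\psi_2}\big[f(\varphi_1+t)-f(\varphi_2-t)\big]\dd t
\]
at every point, and $\int_\R e^x\Delta\dd x\le\langle w_1,\psi_2\rangle=\langle w_2,\psi_1\rangle$.
\end{lemma}
\begin{proof}
Both $\varphi_i$ are minimizers, so $\varphi_i=Tv_i$ and $\varphi_1-\psi_1=\varphi_2-\psi_2$. Hence both expressions for $\Delta$ equal $F(\varphi_1-\psi_1)+F(\varphi_2+\psi_1)-F(\varphi_1)-F(\varphi_2)$. By \eqref{dual},
\[
0\le E(\varphi_1-\psi_1)+E(\varphi_2+\psi_1)=\langle w_1,\psi_1-\varphi_1+\varphi_2\rangle-\int_\R e^x\Delta\dd x,
\]
and $\psi_1-\varphi_1+\varphi_2=\psi_2$.
\end{proof}

\begin{proposition}\label{prop:monotone}
If $f\ge0$ is nondecreasing, every $\varphi\ne0$ with $E(\varphi)=0$ is nonincreasing.
\end{proposition}
\begin{proof}
Let $h>0$, $\varphi_1=\varphi$, $\varphi_2=\varphi(\cdot+h)$, $w_1=(v_1-v_2)^+$ and $w_2=(v_2-v_1)^+$. Use the first expression for $\Delta$ where $\varphi_1<\varphi_2$, and the second elsewhere. This gives $\Delta\ge w_1\psi_2+w_2\psi_1$, so Lemma \ref{lem:exchange} implies $\langle w_1,Tw_2\rangle\le0$. As the kernel is positive, $w_1=0$ or $w_2=0$. The first alternative gives $0\le\varphi\le\varphi(\cdot+h)$, which is incompatible with $\varphi(+\infty)=0$ and $\varphi\neq0$. The second gives $\varphi\ge\varphi(\cdot+h)$.
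\end{proof}

A localized form of this argument needs monotonicity only near $0$.

\begin{proposition}\label{prop:persist}
Assume that $0\le f\le M$, that $f>0$ on $(0,+\infty)$, and that for some $s_1>0$ the function $f$ is nondecreasing on $(-\infty,2s_1]$ and $\gamma:=\inf_{s\ge s_1}f(s)>0$. Then every $\varphi\ne0$ with $E(\varphi)=0$ satisfies $\liminf_{x\to-\infty}\varphi(x)>0$.
\end{proposition}
\begin{proof}
Let $\delta=\min\{s_1,\gamma/(5L)\}$. For $0\le r\le\min\{s,\delta\}$ and $0\le t\le\delta$,
\begin{equation}\label{threequarters}
f(s+t)-f(r-t)\ge\tfrac34\big(f(s)-f(r)\big)\ge0 .
\end{equation}
If $s\le s_1$, this follows from monotonicity. If $s>s_1$, then $f(s)-f(r)\ge4L\delta$, and the left side is at least $f(s)-f(r)-L\delta$.

The functions $\varphi$ and $f(\varphi)$ are positive. Set $\nu=\frac12\int_0^1e^{y/2}f(\varphi(y))\dd y$ and fix $A>0$ with $10Me^{-A/2}<\nu$. Suppose that $\varphi(x_n)\to0$ for some $x_n\to-\infty$. A solution that vanishes at one point vanishes identically, so $\varphi(\cdot+x_n)\to0$ locally uniformly. Put $\varphi_1=\varphi(\cdot+x_n)$, $\varphi_2=\varphi$ and $v_i=f(\varphi_i)$. Since $\varphi(+\infty)=0$, we can fix $n$ so large that
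\begin{itemize}
\item $\min\{\varphi_1,\varphi_2\}\le\delta$ on $[-A,+\infty)$;
\item $\varphi_1<\varphi_2$ and $v_1\le v_2/2$ on $[-A,1]$;
\item $-x_n>1$ and $v_1(-x_n)>v_2(-x_n)$.
\end{itemize}
Let $w_1=(v_1-v_2)^+\mathbf 1_{[-A,+\infty)}$, $w_2=w_1-v_1+v_2$ and $\psi_i=Tw_i$. Then $w_1\ge0$ is nonzero and supported in $[1,+\infty)$, so $\psi_1>0$. Since $w_1\le v_1$, we have $\varphi_i-\psi_i=T(v_1-w_1)\ge0$.

On $[-A,+\infty)$ we have $w_2=(v_2-v_1)^+$, and elsewhere $|w_2|\le M$. Hence, if $g\in L^2(\R)$ is nonnegative and is nondecreasing on $(-\infty,1]$,
\begin{equation}\label{mass}
\int_\R e^{y/2}w_2(y)g(y)\dd y\ge g(0)\big(\nu-2Me^{-A/2}\big).
\end{equation}
Taking $g=S(x-\cdot)$ and using \eqref{conj}, we see that $\psi_2(x)\ge0$ for $x\ge1$.

Let $x\ge-A$. If $\varphi_1(x)<\varphi_2(x)$, then $0\le\psi_1\le\varphi_1\le\delta$ at $x$. Otherwise $x>1$, and $0\le\psi_2\le\varphi_2\le\delta$ at $x$. In both cases \eqref{threequarters} and the corresponding expression for $\Delta$ give $\Delta\ge\frac34(w_1\psi_2+w_2\psi_1)$. For $x<-A$ we have $w_1=0$ and $|\Delta|\le M\psi_1$, so the same inequality holds after subtracting $2M\psi_1$ from its right side. Lemma \ref{lem:exchange} now yields
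\[
\langle w_2,\psi_1\rangle\le4M\int_{-\infty}^{-A}e^x\psi_1\dd x .
\]
By \eqref{conj} and the location of the support of $w_1$, the function $g=e^{x/2}\psi_1$ is nondecreasing on $(-\infty,1]$. So the right side is at most $8Me^{-A/2}g(0)$, while by \eqref{mass} the left side is at least $(\nu-2Me^{-A/2})g(0)$. As $g(0)>0$, this contradicts the choice of $A$.
\end{proof}

\subsection{A dissipation identity}

We return to the original variable. Let $\phi$ solve \eqref{profile} and let $v=f(\phi)$. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $R\ge1$ put $\chi_R=\chi(\cdot/R)$, $v_R=\chi_Rv$, and
\[
D_R=\int_\R\sigma_c|\widehat{v_R}|^2\dd\xi,\qquad\sigma_c(\xi)=\xi\int_0^{+\infty}k(a)e^{-a\xi^2}\sin(ca\xi)\dd a .
\]

\begin{lemma}\label{lem:diss}
$D_R$ is bounded as $R\to\infty$. If $\phi(\pm\infty)=\ell_\pm$, then $D_R\to W(\ell_+)-W(\ell_-)$.
\end{lemma}
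\begin{proof}
Convolution with $G_c$ has symbol $H(-\xi^2+ic\xi)$, so $D_R=-\int v_R\,(G_c'*v_R)$ by Plancherel's theorem. Let $g=-(zG_c')*v$, which is bounded. Expanding $\chi_R(x-z)$ to second order in $z$ and using Minkowski's inequality, we get
\begin{equation}\label{commutator}
G_c'*v_R=\chi_R\phi'+\chi_R'g+r_R,\qquad\|r_R\|_{L^2}\le C\|\chi_R''\|_{L^2}=O(R^{-3/2}).
\end{equation}
Since $v\phi'=F(\phi)'$ and $\|v_R\|_{L^2}=O(R^{1/2})$, it follows that
\[
D_R=\int_\R(\chi_R^2)'\Big(F(\phi)-\frac12vg\Big)\dd x+O(R^{-1}),
\]
which is bounded. If the limits $\ell_\pm$ exist, they are fixed points of $f$. As $-\int zG_c'=1$, both $v$ and $g$ then tend to $\ell_\pm$, and $F(\phi)-\frac12vg\to-W(\ell_\pm)$.
\end{proof}

For bistable $f$ we have $L\ge1$, and we define $N>0$ and $c_0>0$ by
\begin{equation}\label{c0}
2LH(-N^2)=1,\qquad c_0^2=\frac{3H'(-N^2)}{2L^2H''(0)} .
\end{equation}
The first case of the next result is a traveling-wave counterpart of the convergence theorems for Volterra equations with nonincreasing kernels; see \cite{Londen}.

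\begin{proposition}\label{prop:limits}
Let $f$ be bistable and $c>0$. Assume that $k$ is nonincreasing or that $c<c_0$. Then every nonconstant solution of \eqref{profile} has limits $\ell_\pm\in\{0,\theta,1\}$ at $\pm\infty$, and $W(\ell_-)<W(\ell_+)$.
\end{proposition}
\begin{proof}
We claim that
\begin{equation}\label{coercive}
D_R\ge\int_\R\rho|\widehat{v_R}|^2\dd\xi-O(R^{-1})
\end{equation}
for some continuous function $\rho$ that is positive on $\R\setminus\{0\}$. If $k$ is nonincreasing and $\xi\ne0$, then $a\mapsto k(a)e^{-a\xi^2}$ is strictly decreasing where it is positive. Pairing consecutive half-periods of the sine shows that $\sigma_c(\xi)>0$, and we take $\rho=\sigma_c$.

Now let $c<c_0$. Put $Y_R=\|v_R'\|_{L^2}^2$ and $Z_R=\int_{|\xi|\le N}\xi^2|\widehat{v_R}|^2\dd\xi$. From $|v'|\le L|\phi'|$ and \eqref{commutator} we have $\|v_R'\|_{L^2}\le L\|G_c'*v_R\|_{L^2}+O(R^{-1/2})$. Therefore
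\[
Y_R\le2L^2\big(Z_R+H(-N^2)^2Y_R\big)+O(R^{-1}),
\]
that is, $Y_R\le4L^2Z_R+O(R^{-1})$. The inequalities $\sin t\ge t-t^3/6$ and $te^{-t}\le1$ for $t\ge0$ give
\[
\sigma_c(\xi)\ge c\,\xi^2\big(H'(-\xi^2)-c^2H''(0)/6\big).
\]
Hence
\[
D_R\ge cH'(-N^2)Z_R-\frac{c^3H''(0)}6Y_R\ge\frac{cH''(0)}6(c_0^2-c^2)Y_R-O(R^{-1}),
\]
which proves \eqref{coercive}.

Let $\zeta$ be such that $\widehat\zeta\in C_c^\infty(\R\setminus\{0\})$. By Fatou's lemma, \eqref{coercive} and Lemma \ref{lem:diss},
\begin{equation}\label{zeta}
\|\zeta*v\|_{L^2}^2\le\liminf_{R\to\infty}\|\zeta*v_R\|_{L^2}^2\le C_\zeta\liminf_{R\to\infty}D_R<+\infty .
\end{equation}
Being uniformly continuous, $\zeta*v$ tends to $0$ at $\pm\infty$. Let $\phi_\infty$ be a limit of translates $\phi(\cdot+x_n)$ with $|x_n|\to\infty$. Then $\zeta*f(\phi_\infty)=0$ for all such $\zeta$, so the Fourier transform of the bounded function $f(\phi_\infty)$ is supported in $\{0\}$. Thus $f(\phi_\infty)$ is constant, and $\phi_\infty$ is one of the constants $0,\theta,1$. The cluster set of $\phi$ at each end of the line is connected, so the limits $\ell_\pm$ exist. Finally, $v$ is not constant, so $\zeta*v\ne0$ for some $\zeta$. Then \eqref{zeta} and Lemma \ref{lem:diss} give $W(\ell_+)>W(\ell_-)$.
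\end{proof}

\subsection{Birth functions without 2-cycles}

We include a proof of the following standard facts on interval maps.

\begin{lemma}\label{lem:map}
Let $f$ be bistable with no $2$-cycle. Then $f>\theta$ on $(\theta,\max_{[\theta,1]}f]$. Moreover, if $\theta<l\le r$ and $[l,r]\subset f([l,r])$, then $l=r=1$.
\end{lemma}
\begin{proof}
The function $f(f(s))-s$ has no zero in $(\theta,1)$ and is positive just above $\theta$. Hence $f(f(s))>s$ on $(\theta,1)$. Every point of $(1,\max_{[\theta,1]}f]$ is of the form $f(s)$ with $s\in(\theta,1)$, and the first claim follows.

For the second claim, suppose that $l<1$. Since $f>l$ on $[l,1]$, we have $l=f(s_1)$ for some $s_1\in(1,r]$. Since $f<r$ on $[1,r]$, the value $r$ is attained in $[l,1)$. By the intermediate value theorem, $s_1=f(s)$ for some $s\in[l,1)$. Then $f(f(s))=l\le s$, a contradiction. So $l\ge1$. If $r>1$, then $f<r$ on $[l,r]$, which is impossible.
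\end{proof}

\section{Proofs of Theorems \ref{teo1}--\ref{teo4}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{teo1}]
The extended function $f$ satisfies $|f(s)|\le|s|$ and $W(s)\ge0$ near $0$. Also $W>0$ on $(-\infty,0)$ and $W$ increases on $[M,+\infty)$, so \eqref{invasion} is equivalent to $\inf W<0$. If there is an invasion wave with speed $c$, Proposition \ref{prop:zero} gives \eqref{invasion} and $c\le c^*$. Conversely, under \eqref{invasion}, Proposition \ref{prop:exist} provides an invasion wave with speed $c^*$. Every invasion wave with this speed has zero energy. Under the additional hypotheses, Proposition \ref{prop:persist} gives $\eta:=\liminf_{x\to-\infty}f(\phi(x))>0$, and we conclude by \eqref{formulaU} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
If $I=0$, we apply Proposition \ref{prop:balanced}. Assume that $I\ne0$. Before extending $f$, we replace $M$ by $M_0=\max_{[0,1]}f$, which is allowed because $f$ maps $[0,M_0]$ into itself. In case (d), the extended function is then nondecreasing with values in $[0,1]$. In case (b), it has no $2$-cycle and satisfies \eqref{sides}, by Lemma \ref{lem:map}. With $c_0$ from \eqref{c0}, set
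\begin{equation}\label{eps0}
\eps_0=\frac12\min\{\theta,1-\theta\}^2\Big(\frac1{H(-c_0^2/4)}-1\Big).
\end{equation}
All these properties and hypotheses are preserved by \eqref{reflect}, so we may assume that $I>0$.

In cases (a), (c) and (d), let $\varphi$ be given by Proposition \ref{prop:exist}. In case (c) we have $\Gamma\le1+2I/\theta^2$, because $W\ge0$ on $(-\infty,\theta]$ and $W\ge-I$ everywhere. Then \eqref{upper} and \eqref{eps0} give $c^*<c_0$. So in cases (a) and (c), Proposition \ref{prop:limits} shows that $\varphi(-\infty)$ exists and is a fixed point of $f$ at which $W<0$. It therefore equals $1$.

In case (d), $\varphi$ is nonincreasing by Proposition \ref{prop:monotone}. Since $W(\varphi)<0$ somewhere, $\varphi(-\infty)$ is a fixed point larger than $\theta$, and again it equals $1$.

In case (b), let $\varphi$ be given by Proposition \ref{prop:cross}, and let $l>\theta$ and $r$ be its lower and upper limits at $-\infty$. Equation \eqref{scaled} and Fatou's lemma give $\min_{[l,r]}f\le l\le r\le\max_{[l,r]}f$. Lemma \ref{lem:map} yields $l=r=1$.
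\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
(i) If $c>0$, then $I>0$ by Proposition \ref{prop:zero}. If $c<0$, the same proposition applies after the reflection \eqref{reflect} and gives $I<0$. If $c=0$, then $D_R=0$, and Lemma \ref{lem:diss} gives $I=W(0)-W(1)=0$.

(ii) We use the sliding method of Berestycki and Nirenberg \cite{BN}. Choose $\eta>0$ such that $f$ is $1$-Lipschitz on $[0,\eta]$ and on $[1-\eta,1]$. Let $\phi_1,\phi_2\colon\R\to[0,1]$ be continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$, and suppose that
\[
\phi_1\le G_c*f(\phi_1),\qquad\phi_2\ge G_c*f(\phi_2).
\]
Write $\phi_2^h=\phi_2(\cdot-h)$ and $Z_h=\{\phi_1\ge\eta\}\cap\{\phi_2^h\le1-\eta\}$. If $\phi_1\le\phi_2^h$ on $Z_h$, then $w=(\phi_1-\phi_2^h)^+$ satisfies $f(\phi_1)-f(\phi_2^h)\le w$ on $\R$. Hence $w\le G_c*w$, and $\phi_1\le\phi_2^h$ on $\R$ by \eqref{MP}.

The set $Z_h$ is empty for large $h$, and the inequality $\phi_1\le\phi_2^h$ fails as $h\to-\infty$. So there is a smallest $h_*\in\R$ such that $\phi_1\le\phi_2^h$ for all $h\ge h_*$. For $h$ near $h_*$ the sets $Z_h$ lie in a fixed compact set, so minimality forces $\phi_1(x_*)=\phi_2^{h_*}(x_*)$ for some $x_*$. As $G_c>0$ and $f$ is nondecreasing, it follows that
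\begin{equation}\label{slide}
f(\phi_1)\equiv f(\phi_2^{h_*}).
\end{equation}

First let $\phi_1=\phi_2=\phi$ be the profile of a wavefront. By \eqref{slide} and \eqref{profile}, $\phi=\phi(\cdot-h_*)$. Thus $h_*=0$, and $\phi$ is nonincreasing. Consequently $K(a,\cdot)*f(\phi)$ is strictly decreasing for each $a>0$. So $U(a,\cdot)$ is strictly decreasing, and so is $c'\mapsto(G_{c'}*f(\phi))(x)$ for each $x$.

Next let $\phi_1,\phi_2$ be the profiles of wavefronts with speeds $c_1\ge c_2$. Then $\phi_2\ge G_{c_1}*f(\phi_2)$, and the argument applies with $c=c_1$. By \eqref{slide}, $G_{c_1}*f(\phi_1)$ and $G_{c_2}*f(\phi_1)$ agree at $x_*$. Hence $c_1=c_2$ and $\phi_1=\phi_2^{h_*}$. When $I>0$, the wavefront constructed in case (d) of Theorem \ref{teo2} has speed $c^*$.
\end{proof}

The last proof uses a birth function close to a step function with a $2$-cycle. Step functions of this type were used in \cite{NL} to construct time-periodic waves of an integro-difference equation. Here we have to exclude wavefronts of every speed.

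\begin{proof}[Proof of Theorem \ref{teo4}]
Let $K_1=K(1,\cdot)$ and $\Phi(t)=\int_{-\infty}^tK_1$. Fix $B\ge1$ with $\Phi(-B)\le\frac1{100}$, and let $J=[-B-2,B+2]$. Consider the three functions
\[
\Psi_{p,q}=p+(q-p)\Phi,\qquad(p,q)\in\big\{(\tfrac32,0),(\tfrac32,\tfrac12),(\tfrac12,\tfrac32)\big\}.
\]
Their derivatives do not vanish, and each takes the value $1$ in $(-\frac34,\frac34)$, because $\Phi(-\frac34)\le\frac12-\frac34K_1(\frac34)<\frac13$. Hence there are $\eta,\kappa\in(0,\frac1{100})$ with the following property. If $g\in C^1(J)$ satisfies $|g-\Psi_{p,q}|\le\eta$ and $|g'-\Psi_{p,q}'|\le\eta$ on $J$, then
\begin{equation}\label{transversal}
\operatorname{sgn}(q-p)\,g'\ge\kappa\ \text{ on }J,\qquad g(t_0)=1\ \text{ for some }|t_0|<\tfrac34 .
\end{equation}
Put $d=\eta/10$ and $\delta=\kappa d$. For $\alpha\in(0,\eta/10)$, choose a smooth $f\colon[0,\frac32]\to[0,\frac32]$ satisfying Assumption \ref{as2}, with $\theta\in(\alpha,4\alpha)$, $f'(\theta)>1$, $f'(1)=\frac12$, and
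\[
f(s)=\tfrac s2\ \text{ on }[0,\alpha],\qquad f=\tfrac32\ \text{ on }[4\alpha,1-\delta],\qquad f=\tfrac12\ \text{ on }[1+\delta,\tfrac32].
\]
Clearly $I>0$. For $\eps\in(0,1]$, take $\mu\equiv1$ and $\beta(a)=\eps^{-1}e^a\mathbf 1_{[1,1+\eps]}(a)$, so that $k$ is the uniform density on $[1,1+\eps]$. Suppose that $(c,\phi)$ defines a wavefront, and let $v=f(\phi)$.

\emph{Step 1: choice of $\alpha$ and $\eps$.} By Theorem \ref{teo3}(i), $c>0$. Let $x_1$ be the smallest point at which $\phi=4\alpha$. Since $|\phi'|\le\frac32\pi^{-1/2}<1$, we have $v=\frac32$ on $[x_1-\frac12,x_1]$. Hence
\[
4\alpha\ge\frac32\int_0^{1/2}G_c(z)\dd z\ge\frac3{4\sqrt{8\pi}}\,e^{-(2c+1/2)^2/4}.
\]
We fix $\alpha$ so small that this inequality forces
\[
c\ge2B+4,\qquad e^{cd/4}\ge8,\qquad\int_{|z|\ge c/2-B-2}(K_1+|K_1'|)\dd z\le\frac\eta{10},
\]
and then we fix $f$. By Theorem \ref{teo1} and \eqref{upper}, $e^{-c^2/4}\ge H(-c^2/4)\ge1/L$. So $c$ lies in a compact interval independent of $\eps$. We fix $\eps$ so small that, for all $c$ in this interval,
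\begin{equation}\label{close}
\|G_c-K_1(\cdot+c)\|_{W^{1,1}}\le\eta/10 .
\end{equation}

\emph{Step 2: images of plateaus and of layers.} Let $p\in\{\frac12,\frac32\}$. If $v=p$ on $[y_1,y_2]$, then \eqref{close} and the choice of $B$ give $|\phi-p|\le\frac1{10}$ on $[y_1-c+B,y_2-c-B]$. Thus
\begin{equation}\label{plateau}
v=p\ \text{ on }[y_1,y_2]\quad\Longrightarrow\quad v=2-p\ \text{ on }[y_1-c+B,y_2-c-B].
\end{equation}
For $(p,q)$ one of the three pairs above, call $y$ a \emph{$(p,q)$-layer} if $v=p$ on $[y-\frac c2,y-d]$ and $|v-q|\le\alpha$ on $[y+d,y+\frac c2]$. Observe that $\Psi_{p,q}=K_1*(p\mathbf 1_{(-\infty,0)}+q\mathbf 1_{(0,+\infty)})$. For a layer $y$, the function $g(t)=\phi(y-c+t)$ therefore differs from $\Psi_{p,q}$ on $J$ by at most
\[
\frac32\cdot\frac\eta{10}+3d+\alpha+\frac32\cdot\frac\eta{10}\le\eta,
\]
and the same bound holds for the derivatives. The four terms come from \eqref{close}, the interval $[y-d,y+d]$, the interval $[y+d,y+\frac c2]$, and the tails. So \eqref{transversal} applies. There is $y'$ with $|y'-y+c|<\frac34$ such that
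\begin{equation}\label{layer}
\begin{aligned}
\operatorname{sgn}(p-1)\,(\phi-1)&\ge\delta&&\text{on }[y'-B-1,y'-d],\\
\operatorname{sgn}(p-1)\,(\phi-1)&\le-\delta&&\text{on }[y'+d,y-c+B+2].
\end{aligned}
\end{equation}

\emph{Step 3: induction.} Let $\mathrm S(y,p)$ be the statement
\[
v=p\ \text{ on }[y-B-1,y-d]\qquad\text{and}\qquad v=2-p\ \text{ on }[y+d,y+c-1].
\]
If it holds, then \eqref{plateau} extends the first identity to $[y-c+B+d,y-d]$. Hence $y$ is a $(p,2-p)$-layer, and $\phi\ge\frac12-\eta>4\alpha$ on $y-c+J$. By \eqref{layer}, $v=2-p$ on $[y'-B-1,y'-d]$, and $v=p$ on all of $[y'+d,y-d]$. Since $y'+c-1\le y-d$, the statement $\mathrm S(y',2-p)$ holds.

\emph{Step 4: the first layer.} Translate $\phi$ so that $0$ is the largest point at which $\phi=\alpha$. Then $0\le v\le\alpha/2$ on $[0,+\infty)$. The function $\phi_1=G_c*(v\mathbf 1_{(-\infty,0)})$ satisfies $\phi_1\le\phi\le\phi_1+\alpha/2$, so $\phi_1(0)\ge\alpha/2$. For $a\ge1$ and $y<0$, the quantity
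\[
\partial_x\log K(a,x+ca-y)=-\frac{x+ca-y}{2a}
\]
is negative if $x\ge-c$, and is at most $-c/4$ if $x\ge-c/2$. Hence, on $[-c,-d]$,
\[
\phi\ge\phi_1(-d)\ge\tfrac\alpha2e^{cd/4}\ge4\alpha .
\]
On the same interval $x+ca\ge0$, so $\phi_1\le\frac34$ and $\phi\le1-\delta$. Thus $v=\frac32$ on $[-c,-d]$, and $0$ is a $(\frac32,0)$-layer. By \eqref{transversal}, $\phi$ decreases on $-c+J$, so the bound $\phi\ge4\alpha$ extends to $[-c-B-2,-d]$. Now \eqref{layer} gives $v=\frac32$ on $[y'+d,-d]$ and $v=\frac12$ on $[y'-B-1,y'-d]$. So $\mathrm S(y',\frac12)$ holds.

By Step 3, $v$ takes both values $\frac12$ and $\frac32$ in every neighborhood of $-\infty$. This contradicts $\phi(-\infty)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} M. Alfaro, A. Ducrot and T. Giletti, \emph{Travelling waves for a non-monotone bistable equation with delay: existence and oscillations}, Proc. Lond. Math. Soc. \textbf{116} (2018), 729--759; arXiv:1701.06394.

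\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.

\bibitem{DM} A. Ducrot and P. Magal, \emph{A center manifold for second order semilinear differential equations on the real line and applications to the existence of wave trains for the Gurtin-McCamy equation}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3487--3537.

\bibitem{FZ} J. Fang and X.-Q. Zhao, \emph{Bistable traveling waves for monotone semiflows with applications}, J. Eur. Math. Soc. \textbf{17} (2015), 2243--2288.

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GHK} Q. Griette, F. Herrera and H. Kang, \emph{Bistable wavefronts in the Gurtin-MacCamy population model}, arXiv:2609.15853 (2026).

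\bibitem{GM} M. E. Gurtin and R. C. MacCamy, \emph{Non-linear age-dependent population dynamics}, Arch. Ration. Mech. Anal. \textbf{54} (1974), 281--300.

\bibitem{Heinze} S. Heinze, \emph{A variational approach to traveling waves}, preprint, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2001.

\bibitem{Karlin} S. Karlin, \emph{Total positivity. Vol. I}, Stanford University Press, 1968.

\bibitem{Londen} S.-O. Londen, \emph{On a nonlinear Volterra integral equation}, J. Differential Equations \textbf{14} (1973), 106--120.

\bibitem{LMN} M. Lucia, C. B. Muratov and M. Novaga, \emph{Existence of traveling waves of invasion for Ginzburg-Landau-type problems in infinite cylinders}, Arch. Ration. Mech. Anal. \textbf{188} (2008), 475--508.

\bibitem{NL} M. Nestor and B. Li, \emph{Periodic traveling waves in an integro-difference equation with non-monotonic growth and strong Allee effect}, arXiv:2202.00234 (2022).

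\bibitem{TV} S. Trofimchuk and V. Volpert, \emph{Global continuation of monotone waves for bistable delayed equations with unimodal nonlinearities}, arXiv:1706.03403 (2017).

\end{thebibliography}

\end{document}
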